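# A short derivation of the limit law of conical-hull estimators of directional edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** The data envelopment analysis (DEA) estimator under constant returns-to-scale is the conical hull of a sample of inputs and outputs. Park, Jeong and Simar (2010) approximated its distribution at a fixed point by that of a convex hull of uniform points bounded by a paraboloid. We give a short, self-contained proof of their theorem in all dimensions. We write down the probability that given observations form the optimal basis of the DEA linear program, and check that the limit of this expression has total mass one. This yields convergence in total variation, an explicit limit law and a closed-form bias constant. For unbounded inputs the original statement omits a tail condition. We identify a condition that is necessary and sufficient, so the proof covers every case in which that statement is true.

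## 1. Introduction

Let $\Psi\subset\mathbb R_+^{p+q}$ be a convex set with $a\Psi=\Psi$ for all $a>0$, and let $(X_i,Y_i)$, $1\le i\le n$, be a random sample from a density $f$ supported on $\Psi$. The directional edge of $\Psi$ and its conical-hull estimator are

$$
\lambda(x,y)=\sup\{\lambda>0:(x,\lambda y)\in\Psi\},\qquad
\hat\lambda(x,y)=\sup\{\lambda>0:(x,\lambda y)\in\widehat\Psi\},
$$

where $\widehat\Psi=\{\sum_i\gamma_i(X_i,Y_i):\gamma_i\ge0\}$. We study the distribution of $\hat\lambda-\lambda$ at a fixed point.

In efficiency analysis, $X_i$ and $Y_i$ are the inputs and outputs of a firm, and the cone property expresses constant returns-to-scale. The estimator goes back to Farrell (1957) and Charnes, Cooper and Rhodes (1978).

For the ordinary convex hull, the rate of convergence was obtained by Kneip, Park and Simar (1998). Its distribution was found in the plane by Gijbels et al. (1999), and in higher dimensions by Jeong (2004), Jeong and Park (2006) and Kneip, Simar and Wilson (2008). The conical hull was treated by Park, Jeong and Simar (2010), hereafter PJS. Their main result is their Theorem 4, whose case $q=1$ is their Theorem 2. They project the data onto a hyperplane and then refer to the proof of Jeong and Park (2006) for the essential step, a comparison of the projected hull with the hull of a uniform sample.

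In this paper we keep the projection and replace the comparison by one computation. If $p+q-1$ observations span a simplex over the point of interest, and their hyperplane cuts off no other observation, then they determine $\hat\lambda$. These events are disjoint, so they give a lower bound for the probability that the error lies in any given set. The limit of this bound turns out to be a probability measure, and the bound is therefore asymptotically exact.

We never have to localize the hull, prove tightness, couple two samples or construct a Poisson process. The whole proof consists of Lemmas 1 and 2 and a check of the two hypotheses of Lemma 2. It uses only calculus, Fatou's lemma and dominated convergence.

The ingredients have a history. Summing over possible facets is the method of Rényi and Sulanke (1963), and our change of variables is of Blaschke–Petkantschin type. The closest computation is that of Gusakova, Kabluchko and Thäle (2022), who represent volume-weighted typical cells of $\beta$-Delaunay tessellations as randomly rescaled simplices. The simplex in our limit law belongs to their case $\beta=0$. The associated paraboloid hull process appears as a local limit of Poisson polytopes in Calka, Schreiber and Yukich (2013), with explicit distributions in the plane. The total-mass argument is that of Scheffé (1947); Henze (2026) uses it similarly for the smallest circle enclosing a Gaussian sample. What we add is that these ideas give the PJS theorem directly.

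One hypothesis needs attention. PJS assume that $f$ is uniformly continuous on an unbounded cone and then treat the projected density as locally constant. This can fail, and their conclusion can fail with it. We therefore state a tail condition, (A4), which is automatic for bounded inputs. Section 4 gives a counterexample without it and shows that, under the other assumptions, it is equivalent to the conclusion of PJS.

## 2. Rate of convergence

Fix $(x_0,y_0)$ in the interior of $\Psi$. Write $\lambda_0=\lambda(x_0,y_0)\in(1,\infty)$, $\hat\lambda_0=\hat\lambda(x_0,y_0)$ and

$$d=p+q-2.$$

We set $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$. When $d=0$, the space $\mathbb R^0$ is a point of measure one and empty determinants equal one. The first two assumptions are those of PJS.

**(A1)** $\lambda$ is twice continuously differentiable near $(x_0,y_0)$.

**(A2)** $f$ is bounded away from zero on the part of $\Psi$ in some neighborhood of $(x_0,\lambda_0y_0)$.

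Let the columns of $Q_1$ and $Q_2$ be orthonormal bases of $x_0^\perp$ and $y_0^\perp$, and put $e=y_0/\|y_0\|$. For $z=(z',z'')\in\mathbb R^{p-1}\times\mathbb R^{q-1}=\mathbb R^d$, define

$$g^*(z)=\sup\{\omega:(x_0+Q_1z',\,Q_2z''+\omega e)\in\Psi\}.$$

This is the function $g^*_{\mathcal T}$ of PJS. It is concave, and $g^*(0)=\|y_0\|\lambda_0$.

It is also twice continuously differentiable near $0$. Indeed, $\lambda(x,ay)=\lambda(x,y)/a$, so $\lambda$ is $C^2$ near $(x_0,\lambda_0y_0)$, with nonzero derivative in the direction $(0,e)$. Near that point $\{\lambda>1\}\subset\Psi\subset\{\lambda\ge1\}$, and the implicit function theorem applies.

Put $b=\dot g^*(0)$ and $A=-\ddot g^*(0)/2$. Then

$$\phi(z)\equiv g^*(0)+b^\top z-g^*(z)=z^\top Az+o(\|z\|^2)\tag{1}$$

is a nonnegative convex function, possibly infinite away from $0$.

We use a single change of coordinates. The affine map

$$\Phi(z,t)=\bigl(x_0+Q_1z',\;Q_2z''+\{g^*(0)+b^\top z-t\}e\bigr)$$

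is a volume-preserving bijection from $\mathbb R^{d+1}$ onto the hyperplane $x_0^\top x=\|x_0\|^2$. Almost surely, each observation has a unique representation

$$(X_i,Y_i)=S_i\,\Phi(Z_i,D_i),\qquad S_i=x_0^\top X_i/\|x_0\|^2>0,$$

and $D_i\ge\phi(Z_i)$. Thus $S_i$ is the size of the observation and $D_i$ is its depth below the tangent plane. The map $(s,z,t)\mapsto s\Phi(z,t)$ has Jacobian $\|x_0\|s^{d+1}$, so $(Z_i,D_i)$ has density

$$f^*(z,t)=\|x_0\|\int_0^\infty s^{d+1}f(s\Phi(z,t))\,ds.\tag{2}$$

For finitely many points $(v_i,t_i)\in\mathbb R^d\times\mathbb R$, let

$$M\{(v_i,t_i)\}=\inf\Bigl\{\sum_i\beta_it_i:\ \beta_i\ge0,\ \sum_i\beta_i=1,\ \sum_i\beta_iv_i=0\Bigr\}.\tag{3}$$

**Lemma 1.** *Almost surely, $\|y_0\|(\lambda_0-\hat\lambda_0)=M\{(Z_i,D_i)\}$.*

*Proof.* We have $(x_0,\lambda y_0)=\Phi(0,t)$ with $t=\|y_0\|(\lambda_0-\lambda)$. Putting $\beta_i=\gamma_iS_i$, this point lies in $\widehat\Psi$ if and only if $\sum\beta_i\Phi(Z_i,D_i)=\Phi(0,t)$ for some $\beta_i\ge0$. The inner product with $(x_0,0)$ forces $\sum\beta_i=1$. Since $\Phi$ is affine and injective, the equation then says that $\sum\beta_i(Z_i,D_i)=(0,t)$. The constraint $\lambda>0$ is automatic, because the $Y_i$ have positive coordinates. ∎

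The next theorem contains Theorem 1 of PJS. It is not needed for the limit law. As in Kneip, Park and Simar (1998), the idea is to surround the point by observations.

**Theorem 1.** *Under (A1) and (A2), $\hat\lambda_0-\lambda_0=O_p(n^{-2/(p+q)})$. If $\phi$ vanishes near $0$, then $\hat\lambda_0-\lambda_0=O_p(n^{-1})$.*

*Proof.* By (A2) and (2), there is $\rho>0$ such that, for all small $h$ and $\delta$, we have $f^*\ge\rho$ on the set where $\|z\|_\infty\le h$ and $0<t-\phi(z)<\delta$. Divide this set into $2^d$ parts according to the signs of the coordinates of $z$. If every part contains an observation, then $0$ is a convex combination of the corresponding $Z_i$. Hence

$$P\Bigl(M\{(Z_i,D_i)\}>\delta+\sup_{\|z\|_\infty\le h}\phi(z)\Bigr)\le2^d\exp(-\rho nh^d\delta).$$

For the first claim take $h=Cn^{-1/(d+2)}$ and $\delta=h^2$, with $C$ large. For the second, fix $h$ and take $\delta=C/n$. ∎

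## 3. Asymptotic distribution

### 3.1. The case where the edge is curved

Define

$$\theta=f^*(0,0)=\|x_0\|\int_0^\infty s^{p+q-1}f(sx_0,s\lambda_0y_0)\,ds,\qquad \kappa=\theta\det(A)^{-1/2},$$

$$H_\varepsilon=\{s\Phi(z,t):s\ge0,\ \|z\|\le\varepsilon,\ 0\le t-\phi(z)\le\varepsilon\}.$$

These are the $\theta_{\mathcal T}$, $\kappa_{\mathcal T}$ and $H_{\varepsilon,\mathcal T}$ of PJS, the last in the original coordinates. We make two further assumptions.

**(A3)** $A$ is positive definite, $\theta<\infty$, and the restriction of $f$ to $H_\varepsilon$ is continuous for some small $\varepsilon>0$.

**(A4)** $\displaystyle\lim_{K\to\infty}\limsup_{\delta\downarrow0}\ \delta^{-(d+2)/2}P(D_1\le\delta,\ S_1>K)=0.$

Assumption (A3) asks only for continuity where PJS ask for uniform continuity. Finiteness of $\theta$ is needed for their statement to make sense, and $\theta>0$ follows from (A2). Assumption (A4) is trivially true if $X_1$ is bounded; see also Remark 1.

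The approximating variable of PJS is defined as follows. Put $L=(n/\kappa)^{1/(d+2)}$, and draw $n$ independent uniform points from

$$R_n=\{(v,t):\|v\|_\infty\le L/2,\ 0\le t-\|v\|^2\le L^2\},$$

a set of volume $n/\kappa$. Let $M_n^\circ$ be the value of (3) for these points. In the notation of PJS, $Z_{n,\mathcal T}(0)=-M_n^\circ$.

We now describe the limit. Let $\mathbb B$ be the open unit ball of $\mathbb R^d$, let $c_d$ be its volume, and put

$$a_d=\int_{\mathbb B}(1-\|v\|^2)\,dv=\frac{2c_d}{d+2}.$$

For $u=(u_0,\dots,u_d)$ with $u_i\in\mathbb R^d$, let $J(u)$ be the absolute determinant of the matrix with rows $(1,u_i^\top)$. The simplex $\operatorname{conv}(u)$ has volume $J(u)/d!$. The function

$$\pi(u)=\frac{(d+2)^d}{(d+1)!\,c_d^{d+1}}\,J(u)^2,\qquad u_0,\dots,u_d\in\mathbb B,\tag{4}$$

is a probability density. To see this, note that the constant $1$ and the $d$ coordinate functions multiplied by $\sqrt{d+2}$ are orthonormal under the uniform law on $\mathbb B$. Hence $(d+2)^{d/2}J(u)$ is the absolute value of a sum of $(d+1)!$ orthonormal terms, one for each permutation.

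Draw $u$ from $\pi$, and then $\xi$ uniformly from $\operatorname{conv}(u)$. Let $G$ be independent of these, with the gamma density $\gamma^de^{-\gamma}/d!$. Define

$$W=\Bigl(\frac{G}{a_d\kappa}\Bigr)^{2/(d+2)}(1-\|\xi\|^2).\tag{5}$$

**Theorem 2.** *Assume (A1)–(A4). Then $n^{2/(p+q)}\|y_0\|(\lambda_0-\hat\lambda_0)$ and $M_n^\circ$ both converge to $W$ in total variation. In particular, the total variation distance between the laws of*

$$n^{2/(p+q)}(\hat\lambda_0-\lambda_0)\qquad\text{and}\qquad Z_{n,\mathcal T}(0)/\|y_0\|$$

*tends to zero.*

PJS measure distance by the infimum of $E\{(\zeta_1-\zeta_2)^2\wedge1\}$ over couplings of the two laws. This is at most the total variation distance. So Theorem 2 gives the conclusion of their Theorem 4 and, for $q=1$, of their Theorem 2.

The proof rests on one lemma. For $m\in\mathbb R^d$ and $r>0$, consider the affine function

$$\ell_{m,r}(v)=\|v\|^2-\|v-m\|^2+r^2 .$$

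It exceeds $\|v\|^2$ exactly on the ball $\|v-m\|<r$, and the cap $\{\|v\|^2<t\le\ell_{m,r}(v)\}$ has volume $a_dr^{d+2}$. Every affine function that exceeds $\|v\|^2$ somewhere is of this form, with unique $m$ and $r$.

**Lemma 2.** *For each $n$, let $(V_i,T_i)$, $1\le i\le n$, be a random sample from a density $f_n$ on $\mathbb R^d\times\mathbb R$. Suppose that*

*(i) $\liminf_n nf_n(v,t)\ge\kappa$ whenever $t>\|v\|^2$;*

*(ii) $\limsup_n nP\{T_1\le\ell_{m,r}(V_1)\}\le\kappa a_dr^{d+2}$ for all $m$ and $r$.*

*Then $M_n=M\{(V_i,T_i)\}$ converges to $W$ in total variation.*

*Proof.* Let $\mathcal S$ be the set of tuples $w=((v_0,t_0),\dots,(v_d,t_d))$ such that $t_i>\|v_i\|^2$ for all $i$ and $0$ is interior to $\operatorname{conv}(v_0,\dots,v_d)$. Each tuple determines a unique $\ell=\ell_{m,r}$ with $\ell(v_i)=t_i$ for all $i$.

For a set $I$ of $d+1$ indices, let $E_I$ be the event that the observations in $I$ form a tuple in $\mathcal S$ and that $T_j>\ell(V_j)$ for all $j\notin I$. On $E_I$, any weights allowed in (3) satisfy

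$$\sum\beta_iT_i\ge\sum\beta_i\ell(V_i)=\ell(0).$$

Equality holds exactly for the barycentric coordinates of $0$ in the simplex indexed by $I$, and these are all positive. So $M_n=\ell(0)$, and $I$ is the support of the unique minimizer. The events $E_I$ are therefore disjoint. For every Borel set $B\subset[-\infty,\infty]$,

$$P(M_n\in B)\ge\int_{\mathcal S}\mathbf 1\{\ell(0)\in B\}\,k_n(w)\,dw,\tag{6}$$

where

$$k_n(w)=\binom n{d+1}P\{T_1>\ell(V_1)\}^{n-d-1}\prod_{i=0}^df_n(v_i,t_i).$$

By (i) and (ii),

$$\liminf_nk_n(w)\ge k(w)\equiv\frac{\kappa^{d+1}}{(d+1)!}\exp(-\kappa a_dr^{d+2}).$$

We now identify the measure $k(w)\,dw$. For fixed $v=(v_0,\dots,v_d)$, the vector $(t_0,\dots,t_d)$ is a linear function, with Jacobian $J(v)$, of the intercept $r^2-\|m\|^2$ and the slope $2m$ of $\ell$. Hence

$$dt_0\cdots dt_d=2^{d+1}rJ(v)\,dr\,dm.$$

For fixed $r$, substitute $m=-r\xi$ and $v_i=r(u_i-\xi)$. Then $dm\,dv=r^{d(d+2)}d\xi\,du$ and $J(v)=r^dJ(u)$, so that

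$$dw=2^{d+1}r^{(d+1)(d+2)-1}J(u)\,dr\,du\,d\xi .$$

The conditions defining $\mathcal S$ become $u_i\in\mathbb B$ and $\xi\in\operatorname{int}\operatorname{conv}(u)$, and $\ell(0)=r^2(1-\|\xi\|^2)$. Putting $\gamma=\kappa a_dr^{d+2}$ and using $2/a_d=(d+2)/c_d$, we obtain

$$k(w)\,dw=\frac{\gamma^de^{-\gamma}}{d!}\,d\gamma\ \cdot\ \pi(u)\,du\ \cdot\ \frac{d!}{J(u)}\,d\xi .\tag{7}$$

This is the joint law of $(G,u,\xi)$. Thus $k$ is a probability density on $\mathcal S$, under which $\ell(0)$ is distributed as $W$.

By dominated convergence, $\eta_n=\int_{\mathcal S}(k-k_n)_+\,dw\to0$. From (6),

$$P(M_n\in B)\ge P(W\in B)-\eta_n\qquad\text{for every }B.$$

Applying this to the complement of $B$ as well gives $|P(M_n\in B)-P(W\in B)|\le\eta_n$. ∎

*Proof of Theorem 2.* For the uniform sample, $nf_n=\kappa\mathbf 1_{R_n}$ and the sets $R_n$ increase to $\{t\ge\|v\|^2\}$. So (i) and (ii) hold.

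For the data, put $h=n^{-1/(d+2)}$, $V_i=A^{1/2}Z_i/h$ and $T_i=D_i/h^2$. By Lemma 1, $M_n=n^{2/(p+q)}\|y_0\|(\lambda_0-\hat\lambda_0)$. By (2),

$$nf_n(v,t)=\frac{\|x_0\|}{\det(A)^{1/2}}\int_0^\infty s^{d+1}f\bigl(s\Phi(hA^{-1/2}v,\,h^2t)\bigr)\,ds.\tag{8}$$

Moreover $T_i\ge\phi_n(V_i)$, where $\phi_n(v)=h^{-2}\phi(hA^{-1/2}v)$. By (1), $\phi_n(v)\to\|v\|^2$ uniformly on bounded sets.

If $t>\|v\|^2$, then for large $n$ the argument of $f$ in (8) lies in $H_\varepsilon$, and it tends to $s\Phi(0,0)$. Fatou's lemma gives (i).

For (ii), fix $\ell=\ell_{m,r}$. For large $n$, the convex function $\phi_n-\ell$ is negative at $m$ and positive on the sphere $\|v-m\|=r+1$. It is therefore positive outside that sphere. So the sets $C_n=\{\phi_n(v)\le t\le\ell(v)\}$ lie in a fixed bounded set, on which $t\le\tau$, say, and their volumes tend to $a_dr^{d+2}$.

On the compact part of $H_\varepsilon$ where $s\le K$, the density $f$ is uniformly continuous. Hence the range $s\le K$ contributes at most $\kappa+o(1)$ to (8), uniformly on $C_n$. It follows that

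$$nP\{T_1\le\ell(V_1)\}\le\kappa a_dr^{d+2}+o(1)+h^{-(d+2)}P(D_1\le\tau h^2,\ S_1>K).$$

Letting $n\to\infty$ and then $K\to\infty$, we obtain (ii) from (A4). Lemma 2 completes the proof. ∎

**Remark 1.** Under (A1)–(A3), condition (A4) holds whenever $f^*$, restricted to $\{t\ge\phi(z)\}$, is continuous at the origin. This is the property that PJS use implicitly.

To check the claim, let $f_K^*$ be the integral (2) taken over $s\le K$. It is continuous at the origin in the same sense, and $f_K^*(0,0)\uparrow\theta$. The probability in (A4) is the integral of $f^*-f_K^*$ over $\{\phi(z)\le t\le\delta\}$. This set shrinks to the origin and has volume $O(\delta^{(d+2)/2})$, which gives (A4).

By dominated convergence, it is enough that $f(s\Phi(z,t))\le F(s)$ on $H_\varepsilon$ for some $F$ with $\int_0^\infty s^{d+1}F(s)\,ds<\infty$.

### 3.2. The case where the edge is linear

Theorems 3 and 5 of PJS concern a linear edge. They keep the normalization $n^{2/(p+q)}$ and replace $R_n$ by the box $[-L/2,L/2]^d\times[0,L^2]$, with $L=(n/\theta)^{1/(d+2)}$.

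For $d=0$ this is the setting of Theorem 2, and $W$ is exponential with mean $1/\theta$. For $d\ge1$, the normalized error tends to zero in probability by the second part of Theorem 1. The same argument, applied to the box rescaled to unit size, shows that the approximating variable is $O_p(L^2/n)=o_p(1)$. Both laws therefore converge to the point mass at zero, which proves those two statements for $d\ge1$.

## 4. Necessity of the tail condition

The convergence of $M_n^\circ$ to $W$ does not involve (A4). The conclusion of PJS is thus equivalent to weak convergence of $M_n=n^{2/(p+q)}\|y_0\|(\lambda_0-\hat\lambda_0)$ to $W$. We show that this forces (A4).

**Theorem 3.** *Assume (A1)–(A3). If (A4) fails, then $M_n$ does not converge in distribution to $W$. This can happen for any $p,q\ge1$, even when $f$ is uniformly continuous on $H_\varepsilon$.*

*Proof.* We keep the notation of the proof of Theorem 2. If (A4) fails, there is $\eta>0$ such that $\limsup_n nP(T_1\le1,S_1>K)\ge2\eta$ for every $K$. Fatou's lemma applied to (8) gives

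$$\lim_{K\to\infty}\liminf_n nP(T_1\le1,\ S_1\le K)\ge\kappa a_d.$$

So $nP(T_1\le1)\ge\kappa a_d+\eta$ along a subsequence, to which we restrict attention.

Put $f_n'=\min\bigl(f_n,\ n^{-1}\kappa\mathbf 1\{t>\|v\|^2\}\bigr)$. Independently mark each observation as *ordinary* with probability $(f_n'/f_n)(V_i,T_i)$, and as *extra* otherwise. An observation is then extra and has $T_i\le1$ with probability at least $\eta/n$. Such an observation has $\|V_i\|\le2$ for large $n$, by the bound on $C_n$ with $m=0$ and $r=1$.

Let $M_n'\ge M_n$ be the value of (3) for the ordinary observations. The function $f_n'$ satisfies (i), whose proof did not use (A4), and it satisfies (ii) by construction. The proof of Lemma 2 applies to the ordinary observations, with the extra ones counted as lying above every $\ell$. Hence $M_n'$ converges to $W$.

Choose a bounded set $\mathcal S_0\subset\mathcal S$ of positive measure, with $\ell(0)$ bounded on it, whose tuples satisfy

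$$v\in\operatorname{conv}(v_0,\dots,v_d)\quad\text{and}\quad\ell(v)\le2\ell(0)-3\qquad\text{whenever }\|v\|\le2 .$$

For this, take $u$ near a fixed simplex surrounding $0$, take $\xi$ near $0$, and take $r$ in an interval $[r_0,r_0+1]$ with $r_0$ large.

With probability at least $\int_{\mathcal S_0}k\,dw-o(1)$, some $E_I$ occurs with its tuple in $\mathcal S_0$. Given $E_I$ and this tuple, the other observations are independent. Each is conditioned only on not being an ordinary point on or below $\ell$. So one of them is an extra point $(v,t)$ with $t\le1$, with conditional probability at least $1-e^{-\eta}-o(1)$. Averaging this point with the point $(-v,\ell(-v))$ of the simplex gives

$$M_n\le\tfrac12\{1+\ell(-v)\}\le\ell(0)-1=M_n'-1.$$

Consequently $Ee^{-M_n}-Ee^{-M_n'}$ stays bounded away from zero. Since $Ee^{-M_n'}\to Ee^{-W}$, the first assertion follows.

For the second, take any $\Psi$ satisfying (A1) with $A$ positive definite, and put $P_0=(x_0,\lambda_0y_0)$. Let $f_0$ be a density obtained by restricting to the closure of $\Psi$ a continuous, compactly supported function that is positive at $P_0$. Let $\psi$ be a continuous density with compact support in the interior of $\Psi$. Define

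$$f=\tfrac12f_0+\tfrac12\sum_{j\ge1}2^{-j}\psi(\,\cdot-4^jP_0).$$

The translates of $\psi$ are supported in the interior of the convex cone $\Psi$. They therefore vanish on the boundary ray through $P_0$, so $\theta<\infty$. The series converges uniformly, so $f$ is uniformly continuous on $H_\varepsilon$. Thus (A1)–(A3) hold.

Both $S$ and $SD$ are linear functions of $(x,y)$, with values $1$ and $0$ at $P_0$. On the support of the $j$th translate we therefore have $S\ge4^j$ and $D\le C4^{-j}$, with $C$ independent of $j$. For $\delta=C4^{-j}$ and $4^j>K$,

$$\delta^{-(d+2)/2}P(D_1\le\delta,\ S_1>K)\ge C^{-(d+2)/2}\,2^{j(d+1)-1}.$$

The right-hand side tends to infinity with $j$, so (A4) fails. ∎

## 5. Bias correction

PJS obtain their bias correction by repeatedly simulating $M_n^\circ$. The representation (5) gives the mean of the limit law directly.

**Theorem 4.** *We have $EW=\mu_d\,\kappa^{-2/(d+2)}$, where*

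$$\mu_d=\frac{d^2+3d+4}{(d+1)(d+4)}\cdot\frac{\Gamma\bigl(d+1+\frac2{d+2}\bigr)}{d!}\cdot a_d^{-2/(d+2)}.$$

*Proof.* The last two factors come from the gamma variable, so it remains to find $E\|\xi\|^2$. Put $N(v,v')=1+(d+2)v^\top v'$, and let $E_0$ denote expectation for independent uniform points $v,v'$ of $\mathbb B$. Expanding the determinant in (4) and using orthonormality, we get

$$\sum_iE\|u_i\|^2=E_0\{\|v\|^2N(v,v)\}=\frac d{d+2}+\frac{d(d+2)}{d+4},$$

$$\sum_{i\ne j}Eu_i^\top u_j=E_0\bigl[v^\top v'\{N(v,v)N(v',v')-N(v,v')^2\}\bigr]=-\frac{2d}{d+2}.$$

The barycentric coordinates $\beta_i$ of $\xi$ are independent of $u$ and uniform on the standard simplex. So $E\beta_i\beta_j=(1+\mathbf 1\{i=j\})/\{(d+1)(d+2)\}$. It follows that $E\|\xi\|^2=2d/\{(d+1)(d+4)\}$, and $1-E\|\xi\|^2$ is the first factor of $\mu_d$. ∎

For example, $\mu_0=1$ and $\mu_1\approx0.9936$. A constant of this form is familiar from the expected volume missed by a random polytope in a ball [Wieacker (1978)].

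If $\hat\kappa$ is any consistent estimator of $\kappa$, put

$$\tilde\lambda_0=\hat\lambda_0+\mu_d\,(n\hat\kappa)^{-2/(p+q)}/\|y_0\|.$$

Under the assumptions of Theorem 2, $n^{2/(p+q)}(\tilde\lambda_0-\lambda_0)$ converges in distribution to the centered variable $(EW-W)/\|y_0\|$.

## 6. Discussion

The cone structure enters the proof only through Lemma 1 and the radial integral (2). Lemma 2 makes no reference to it and applies to ordinary convex hulls as well.

By (5), the variable $\kappa^{2/(d+2)}W$ has a law that depends only on $p+q$. Its quantiles can be tabulated once for each dimension, without solving any linear program. We have not studied the speed of convergence in Theorem 2, nor the estimation of $\kappa$.
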